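# Sharp rates for the friendship paradox in random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Join $n$ uniform points of the torus when their maximum-norm distance is below $r$, and let $p=1-q$ be the edge probability. We study the average amount by which the mean degree of the neighbours of a vertex exceeds its own degree. For all $n\ge3$ and $0<r<\frac12$, the Kolmogorov distance from the standardised statistic to the normal law is at most a constant times $\sqrt{pq}+(n^3p^2)^{-1/2}+(n^2q)^{-1/2}$. We prove a matching lower bound, except near at most finitely many values of the expected degree. For a constant radius we prove the rate $1/n$ towards the non-Gaussian limit, and show that it is attained on an interval of radii. These results sharpen bounds of Yuan. They also cover radii tending to $\frac12$, where further Gaussian and Poisson regimes appear.

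**Keywords:** friendship paradox; random geometric graph; Berry–Esseen bound; third cumulant; degenerate $U$-statistic.

## 1. Introduction

Feld [7] observed that people tend to have fewer friends than their friends do. In a graph with $n$ vertices, adjacency matrix $(A_{ij})$ and degrees $d_i$, the strength of this effect is

$$
\mathcal F_n=\frac1n\sum_{i:\,d_i>0}\Big(\frac1{d_i}\sum_jA_{ij}d_j-d_i\Big)=\frac1n\sum_{i<j}A_{ij}\,\varphi(d_i,d_j),\qquad \varphi(k,l)=\frac{(k-l)^2}{kl}.
$$

The second expression follows by pairing the two ends of each edge.

Hazra, den Hollander and Parvaneh [10] analysed the paradox in locally tree-like graphs. Yuan [17] found the limit law of $\mathcal F_n$ in a dense geometric graph. The closest work to ours is Yuan's paper [18] on the torus $\mathbb T^m$ with the maximum norm. It computes the mean exactly and gives limit laws with error bounds in six regimes.

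Two questions remain after [18]. The first is the true size of the errors. For example, at expected degree $\log n$ the bound of [18] is $(\log n)^{-1/3}$, while the distance turns out to have order $\sqrt{(\log n)/n}$. The second is the behaviour as the radius tends to $\frac12$, where the graph is nearly complete. Table 1 lists our results, with $p=(2r)^m$ and $q=1-p$.

| | regime | limit | bound in [18] | this paper |
|---|---|---|---|---|
| 1 | $r$ constant | $Q_\infty$ | $n^{-1/2}(\log n)^{3/2}$ | $\lesssim n^{-1}$ |
| 2 | $p\to0$, $np\to\infty$ | Gaussian | $p^{1/2}+(np)^{-1/3}$ | $\asymp p^{1/2}$ |
| 3 | $np\asymp1$ | Gaussian | $n^{-1/2}$ | $\asymp n^{-1/2}$ off a finite set |
| 4 | $np\to0$, $n^3p^2\to\infty$ | Gaussian | $(np)^{1/3}+(n^3p^2)^{-1/2}$ | $\asymp(n^3p^2)^{-1/2}$ |
| 7 | $q\to0$, $nq\ge1$ | Gaussian | none | $\asymp q^{1/2}$ |
| 8 | $nq\le1$, $n^2q\to\infty$ | Gaussian | none | $\asymp(n^2q)^{-1/2}$ |
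| 9 | $n^2q\asymp1$ | Poisson | none | $d_{\rm TV}\lesssim n^{-1}$ |
| 10 | $n^2q\to0$ | zero | none | $\mathbb P(\mathcal F_n\ne0)\lesssim n^2q$ |

*Table 1. Rates are in the Kolmogorov distance unless indicated. Regimes 5 and 6 of [18], where $n^3p^2$ is bounded, are unchanged.*

Our Gaussian upper bound uses Chatterjee's perturbative form of Stein's method [5], in the Kolmogorov versions of Lachièze-Rey and Peccati [11] and Shao and Zhang [14, 15]. The role of the third cumulant as an obstruction to faster rates is classical; Nourdin and Peccati [13] developed it within Stein's method.

For a constant radius, Bentkus and Götze [2] obtained the rate $1/n$ for degenerate $U$-statistics of order two. Their theorem does not cover $\mathcal F_n$, whose higher components have size $n^{-1/2}$. To handle these we use Götze's symmetrisation [8], expansions of characteristic functions in the spirit of [3, 9], and Lindeberg replacement as in [12].

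Section 2 contains the statements and Section 3 outlines the arguments. Sections 4–7 prove the theorems from one proposition and six lemmas, whose proofs form the Supplement.

## 2. Main results

**Notation.** The dimension $m\ge1$ is fixed. Constants $c,C>0$, including those implicit in $O$ and $\asymp$, depend only on $m$ unless stated otherwise. We write $\operatorname{sd}$ for standard deviation, $\operatorname{cum}$ for joint cumulants, $\widetilde V=(V-\mathbb EV)/\operatorname{sd}V$, and $(n)_u=n(n-1)\cdots(n-u+1)$. The variable $\mathcal N$ is standard normal. The Kolmogorov and total variation distances are $d_{\rm K}$ and $d_{\rm TV}$.

### 2.1. The model

Let $X_1,\dots,X_n$ be independent and uniform on $\mathbb T^m$, with $n\ge3$. Let $d$ be the maximum-norm distance, and put $A_{ij}=\mathbf 1\{d(X_i,X_j)<r\}$ for $i\ne j$, where $0<r<\frac12$. Set

$$
H=n\mathcal F_n,\qquad \mu=np,\qquad \nu=nq,\qquad a=\max(1,\nu).
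$$

We use two results of [18]. By its Theorem 1,

$$
\mathbb EH=n\,\kappa(r)\,\mathbb P(\mathrm{Bin}(n-1,p)\ge2),\qquad \kappa(r)=\mathbb P(A_{23}=0\mid A_{12}A_{13}=1).\tag{2.1}
$$

Here $\kappa(r)=\kappa_m:=1-(3/4)^m$ for $r\le\frac13$, and $\kappa(r)=1-\big((12r^2-6r+1)/(4r^2)\big)^m$ otherwise. In particular $\mathbb EH\asymp nq\min(1,\mu)^2$. By its Theorem 5(i), for large $n$,

$$
\operatorname{Var}H\asymp n\quad\text{uniformly for $\mu$ in a compact subset of }(0,\infty).\tag{2.2}
$$

Let $A(x)=\mathbf 1\{d(0,x)<r\}$, with Fourier coefficients $\eta_\xi=p\prod_b\frac{\sin2\pi r\xi_b}{2\pi r\xi_b}$. The pair kernel of [18] and its Fourier coefficients are

$$
h=\frac2{p^2}\,(p\,A*A-A*A*A),\qquad \lambda_\xi=\frac{2\eta_\xi^2(p-\eta_\xi)}{p^2}.
$$

We have $|h|\le2$ and $\int h=0$, and $h(x)=0$ if $d(0,x)\ge3r$. Also $0\le\lambda_\xi\le4p$, and $\sum\lambda_\xi\le4$ by Parseval's identity. For independent standard normal variables $\zeta_\xi$, put

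$$
Q_\infty=\frac12\sum_{\xi\ne0}\lambda_\xi(\zeta_\xi^2-1),\qquad \sigma^2=\operatorname{Var}Q_\infty .
$$

### 2.2. Regime 1: constant radius

**Theorem 1.** *Fix $r\in(0,\frac12)$.*

1. *$d_{\rm K}(\mathcal F_n-\mathbb E\mathcal F_n,Q_\infty)\le C_r/n$, with $C_r$ bounded on compact subsets of $(0,\frac12)$.*
2. *$\operatorname{Var}\mathcal F_n=\sigma^2+v(r)/n+O_r(n^{-2})$, where $v(r)=2q^2+O(q^3)$ as $r\to\frac12$.*
3. *If $v(r)\ne0$, the distance in part 1 is at least $c_r/n$ for large $n$. This applies to every $r$ sufficiently close to $\frac12$.*

### 2.3. Regimes 2–4, 7 and 8: the Gaussian approximation

Put

$$
\delta=\sqrt{pq}+\frac1{\sqrt{n^3p^2}}+\frac1{\sqrt{n^2q}} .
$$

**Theorem 2.** *For all $n\ge3$ and $0<r<\frac12$,*

$$
d_{\rm K}(\widetilde{\mathcal F}_n,\mathcal N)\le C\delta .
$$

*There is a finite, possibly empty, set $\mathcal Z_m\subset(0,\infty)$ such that, for every $\varepsilon>0$,*

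$$
d_{\rm K}(\widetilde{\mathcal F}_n,\mathcal N)\ge c_\varepsilon\min(1,\delta)\qquad\text{whenever }\operatorname{dist}(np,\mathcal Z_m)\ge\varepsilon .
$$

Consequently $\widetilde{\mathcal F}_n$ is asymptotically normal if and only if $pq\to0$, $n^3p^2\to\infty$ and $n^2q\to\infty$. The proof also shows that $\delta\asymp\operatorname{sd}(\mathcal F_n)/\mathbb E\mathcal F_n$ for large $n$ with $n^2q\ge1$. Thus the rate is the coefficient of variation.

**Remark 1 (Comparison with [18]).** In regime 2, the bound of [18] has the correct order only for $p\gtrsim n^{-2/5}$. In regime 4, [18] replaces $\operatorname{Var}H$ by $\frac12\kappa_m(n)_3p^2$. With that normalisation, Theorem 2 and Lemma 2 give the bound $np+(n^3p^2)^{-1/2}$.

**Remark 2 (What is not proved).** The set $\mathcal Z_m$ consists of the positive zeros of a limiting third cumulant. We have not shown that it is empty. We also have not shown that $v(r)\ne0$ for every $r$. Neither point affects an upper bound.

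### 2.4. Regimes 9 and 10: boundedly many missing edges

**Theorem 3.** *Let $M$ be Poisson with mean $\binom n2q$. Then*

$$
d_{\rm TV}\Big(n\mathcal F_n,\ \frac{2M(n-2M)}{(n-1)(n-2)}\Big)\le Cn^3q^2,\qquad \mathbb P(\mathcal F_n\ne0)\le\binom n2q .
$$

*In particular, $\frac12n^2\mathcal F_n$ converges in law to $\mathrm{Po}(\ell/2)$ if $n^2q\to\ell$.*

## 3. Proof strategy

**Theorem 2.** We apply Stein's method to $H$ itself, which avoids the cube-root loss caused by discarding a remainder. Testing the same identity on a truncated square turns a large third cumulant into a lower bound. We estimate that cumulant in three ways:

- For large degree, $H$ is close to a pair statistic with nonnegative spectrum.
- For bounded degree, the cumulant per vertex converges to an entire function of $\mu$.
- For a nearly complete graph, $H$ is close to a multiple of the empirical variance of the degrees, whose cumulants are sums over small multigraphs.

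**Theorem 1.** The component of size $n^{-1/2}$ is odd in the Gaussian limit, so its effect at low frequencies is only $O(1/n)$. At high frequencies we freeze all but a few blocks of points, which makes the phase nearly quadratic. Continuity of the uniform law then gives decay up to frequencies of order $n$.

**Theorem 3.** With high probability the missing edges are disjoint, and their number then determines $H$.

## 4. Normal approximation from above and below

A *statistic* is a measurable function of finite point configurations, bounded on the configurations of each size. Put $D_xF(\eta)=F(\eta\cup\{x\})-F(\eta)$ and $D_{xy}=D_xD_y$. For a vector $Z$ of $n$ points, $D_jF(Z)$ is the effect of adding $Z_j$ to the other points, and $D_{jk}F(Z)$ is the corresponding second difference.

Take six independent copies of the sample. A *recombination* is a vector whose $i$th entry is the $i$th point of one of these copies, chosen deterministically. Write $J_j=|D_{1j}F\,D_jG|+|D_jF\,D_{1j}G|$ and

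$$
\beta(F,G)^2=n\sup\mathbb E(D_1F\,D_1G)^2+n^2\sup\mathbb EJ_2^2+n^3\sup\mathbb E[J_2J_3].\tag{4.1}
$$

The suprema allow each factor to be evaluated at its own recombination.

**Proposition 1.** *Let $\operatorname{Var}F>0$ and $b=\beta(F,F)/\operatorname{Var}F$.*

(a) $d_{\rm K}(\widetilde F,\mathcal N)\le Cb$.

(b) *If $b\le1$, then $|\mathbb E\widetilde F^3|\le C\big(L^3d_{\rm K}(\widetilde F,\mathcal N)+b/L+b^2\big)$ for every $L\ge1$.*

(c) *For any three statistics, $|\operatorname{cum}(F_1,F_2,F_3)|\le C\big(\operatorname{sd}(F_2)\beta(F_3,F_1)+\operatorname{sd}(F_3)\beta(F_2,F_1)\big)$.*

Part (a) is a variant of the bounds in [11, 15]. Taking $L$ to be a large constant in (b) gives, for sufficiently small $\delta$,

$$
b\le C\delta\ \text{ and }\ |\mathbb E\widetilde F^3|\ge c\delta\quad\Longrightarrow\quad d_{\rm K}(\widetilde F,\mathcal N)\asymp\delta .\tag{4.2}
$$

**Reductions for Theorem 2.** The variance is positive, since $\mathbb EH>0$ and $\mathbb P(H=0)>0$. If $n$ is bounded, then $\delta\ge c$ and $H$ takes boundedly many values, so both claims hold. If $n^2q<1$, then $\delta>1$ and $\mathbb P(H=0)\ge\frac12$, so both claims hold again.

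In the remaining cases we shall prove

$$
\operatorname{sd}H\asymp\delta\,\mathbb EH.\tag{4.3}
$$

Since $H\ge0$, this implies $\widetilde H\ge-C/\delta$. Hence $d_{\rm K}(\widetilde H,\mathcal N)\ge\mathbb P(\mathcal N<-C/\delta)$, and the lower bound needs further proof only for small $\delta$.

## 5. Proofs for radii bounded away from one half

Here $n$ is large and $q\ge q_0$, where the constant $q_0$ is chosen in Section 6.

### 5.1. Large expected degree

Let $\mu\ge1$, so that $\delta\asymp\sqrt p$. Put $S=\sum_{i<j}h(X_i-X_j)$ and $R=H-S$.

Call a configuration *admissible* if it consists of $n+O(1)$ independent uniform points and boundedly many deterministic points. This property survives conditioning on boundedly many points. Say that $F$ has *size* $\theta$ if, for all admissible $\eta$ and all $x,y$,

$$
\|D_xF(\eta)\|_4\le C\theta\sqrt\mu,\qquad \|D_{xy}F(\eta)\|_4\le C\theta\,\mathbf 1\{d(x,y)<3r\}.
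$$

**Lemma 1.** *$S$ has size $1$, and $R$ has size $\mu^{-1/2}$.*

Let $F,G$ have sizes $\theta,\theta'$. In (4.1), condition on the points with indices $1,2,3$ and apply Hölder's inequality. The three expectations are at most $C(\theta\theta')^2$ times $\mu^2$, $p\mu$ and $p^2\mu$, respectively. Together with the Efron–Stein inequality, this gives

$$
\operatorname{sd}F\le C\theta\sqrt{n\mu},\qquad \beta(F,G)\le C\theta\theta'\sqrt{n\mu^3}.\tag{5.1}
$$

Next, $\sum\lambda_\xi^k\asymp p^{k-1}$ for $k=2,3$. The upper bounds follow from Section 2.1. For $r\le\frac1{20}$, there are at least $c/p$ vectors $\xi$ with all $2\pi r\xi_b\in[1,2]$, and each has $\lambda_\xi\ge cp$. For larger $r$, use $\xi=(1,0,\dots,0)$ and compactness.

Since $\int h=0$,

$$
\operatorname{Var}S=\binom n2\sum\lambda_\xi^2\asymp n\mu,\qquad
\mathbb ES^3=(n)_3\sum\lambda_\xi^3+\binom n2\int h^3\ge cn\mu^2-Cn\mu .
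$$

By (5.1) and Proposition 1(c), $\operatorname{sd}R\le C\sqrt n$ and $|\operatorname{cum}(H,H,H)-\mathbb ES^3|\le Cn\mu^{3/2}$. There is therefore a constant $\mu_1$ such that, for $\mu\ge\mu_1$,

$$
\operatorname{Var}H\asymp n\mu,\qquad \frac{\beta(H,H)}{\operatorname{Var}H}\le C\sqrt p,\qquad \mathbb E\widetilde H^3\ge c\sqrt p .
$$

This proves (4.3). Proposition 1(a) and (4.2) give Theorem 2 in this range.

### 5.2. Bounded or vanishing expected degree

Let $\mu\le\mu_1$, so that $\delta\asymp(n\mu^2)^{-1/2}$.

**Lemma 2.** *We have $\beta(H,H)^2\le Cn\mu^2$. There are entire functions $\gamma_2,\gamma_3$, depending only on $m$, such that for $j=2,3$,*

$$
\mathbb E(H-\mathbb EH)^j=n\gamma_j(\mu)+O(\mu^2),\qquad \gamma_j(\mu)=\tfrac12\kappa_m\mu^2+O(\mu^3).
$$

Choose a small $\mu_0>0$. For $\mu\le\mu_0$, both central moments are $\asymp n\mu^2$. Together with (2.2), this gives $\operatorname{Var}H\asymp n\mu^2$ throughout the present range. Hence (4.3) holds, and Proposition 1(a) gives the upper bound.

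Let $\mathcal Z_m$ be the zero set of $\gamma_3$ in $[\mu_0,\mu_1]$. It is finite, because $\gamma_3$ is entire and not identically zero. At distance at least $\varepsilon$ from it, $|\gamma_3(\mu)|\ge c_\varepsilon\mu^2$. Thus $|\mathbb E\widetilde H^3|\ge c_\varepsilon\delta$ for $n\ge n_0(\varepsilon)$, and (4.2) applies. ∎

## 6. Proofs for the nearly complete regimes

### 6.1. A polynomial expansion

Put $B_{ij}=p-A_{ij}$ for $i\ne j$, and $B_{ii}=0$. Let $\rho=(n-1)p$ and

$$
y_i=\sum_jB_{ij}=\rho-d_i,\qquad Y=\sum_iy_i,\qquad K_0=\sum_iy_i^2,\qquad K=K_0-\frac{Y^2}n .
$$

For a forest $\Gamma$ without isolated vertices, let

$$
t(\Gamma)=\sum_{\iota:V(\Gamma)\to[n]}\ \prod_{uv\in E(\Gamma)}B_{\iota(u)\iota(v)} .
$$

The sums $Y$, $K_0$ and $Y^2$ correspond to an edge, a two-edge path and two disjoint edges.

**Lemma 3.** *Suppose that $p\ge p_0>0$. Constants may depend on $p_0$.*

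(a) *We have*

$$
H=\frac{pn}{\rho^2}K+\sum_\Gamma c_\Gamma t(\Gamma)+\mathcal E,\qquad \|\mathcal E\|_s\le C_sn^{-10}\quad(s\ge1).
$$

*The sum is over a fixed finite family of forests, each with at least three edges and at most two components. Each $c_\Gamma$ is $n^{2-|V(\Gamma)|}$ times a power series in $1/n$, whose coefficients are bounded uniformly in $p$. The only path in the family has three edges, and its coefficient is $\rho^{-2}$.*

(b) *Let $\Gamma_1,\dots,\Gamma_k$ have $e$ edges and $g$ components in total, and put $g'=g-k+1$. Then*

$$
\operatorname{cum}\big(t(\Gamma_1),\dots,t(\Gamma_k)\big)=\sum_{u\le e}(n)_u\theta_u,\qquad|\theta_u|\le Cq^{\max(1,u-g')},
$$

*with $\theta_u$ independent of $n$. If $e>g'$, this cumulant is $O(n^{g'}\nu a^{e-g'-1})$.*

**Lemma 4.** *For sufficiently small $q_0$, all $q\le q_0$ and large $n$,*

$$
\operatorname{Var}K\asymp n\nu a^2,\qquad \beta(K,K)^2\le Cn\nu a^6,\qquad \mathbb E(K-\mathbb EK)^3\ge cn\nu a^4 .
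$$

*For fixed $r$, the coefficients of $n^4$ and $n^3$ in the expansion of $\operatorname{Var}K$ are $O(q^3)$ and $2q^2+O(q^3)$.*

### 6.2. Completion of the proof of Theorem 2

Let $q\le q_0$ and $n\nu\ge1$, so that $\delta\asymp a/\sqrt{n\nu}$. By Lemma 4, Proposition 1(a) and (4.2), the distance $d_{\rm K}(\widetilde K,\mathcal N)$ is at most $C\delta$. It is at least $c\delta$ when $\delta$ is small.

Suppose that a forest in Lemma 3(a) has $e\ge3$ edges and $g\le2$ components. Lemma 3(b) gives

$$
\operatorname{Var}\big(nc_\Gamma t(\Gamma)\big)\le Cn^{2(3-e-g)}\,n^{2g-1}\nu a^{2e-2g}\le C(a/n)^{2e-4}\,n\nu a^2 .
$$

Therefore $\operatorname{sd}(nH-pn^2\rho^{-2}K)\le C(a/n)\operatorname{sd}K$.

Decrease $q_0$ so that this error is small. Then $\operatorname{sd}H\asymp\operatorname{sd}(K)/n$, which gives (4.3). Moreover $\|\widetilde H-\widetilde K\|_2\le Ca/n\le C\delta^2$. By Chebyshev's inequality and boundedness of the normal density,

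$$
|d_{\rm K}(\widetilde H,\mathcal N)-d_{\rm K}(\widetilde K,\mathcal N)|\le2\|\widetilde H-\widetilde K\|_2^{2/3}\le C\delta^{4/3}.
$$

Both bounds follow. ∎

### 6.3. Proof of Theorem 3

Let $M'$ count the non-edges. Their indicators are pairwise independent, and each is independent of the family of indicators of pairs disjoint from it.

The Chen–Stein theorem [1] gives $d_{\rm TV}(M',M)\le2(b_1+b_2)$. Here $b_1$ sums the products of the means over intersecting pairs, and $b_2$ sums the joint means over distinct intersecting pairs. Both are $O(n^3q^2)$.

Outside an event of probability $O(n^3q^2)$, the non-edges are disjoint. Then $2M'$ vertices have degree $n-2$ and the others have degree $n-1$. Each of the $2M'(n-2M')$ edges between these classes contributes $1/((n-1)(n-2))$ to $H$, and other edges contribute nothing. Finally, $H\ne0$ requires $M'\ge1$. ∎

## 7. Proofs for constant radii

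Constants may now depend on $r$. Those used for part 1 are locally uniform in $r$. Write $F=\mathcal F_n-\mathbb E\mathcal F_n$ and $U=S/n$. Let $\chi_n$ and $\chi$ be the characteristic functions of $F$ and $Q_\infty$.

### 7.1. Hoeffding components

A kernel is *canonical* if it integrates to zero in each variable. A *form of degree $d$* is a sum $n^{-d/2}\sum_{I\in\mathcal I}k(X_I)$. Here $k$ is canonical and bounded by a constant, and $\mathcal I$ is any set of $d$-tuples of distinct indices. Repeated use of the martingale inequality $\|\sum M_i\|_s^2\le C_s\sum\|M_i\|_s^2$, for $s\ge2$, gives

$$
\Big\|\sum_{I\in\mathcal I}k(X_I)\Big\|_s\le C_s|\mathcal I|^{1/2}.\tag{7.1}
$$

We claim that, for a fixed $L$ and forms $U_k$ of degree $k$,

$$
F=U+V+\mathcal E',\qquad V=n^{-1}U_2+\sum_{k=3}^Ln^{1-k/2}U_k,\qquad\|\mathcal E'\|_s\le C_sn^{-10}.\tag{7.2}
$$

Apply the Hoeffding decomposition to the polynomial in Lemma 3(a). A given $k$-set lies in the image of $O(n^{|V(\Gamma)|-k})$ maps $\iota$, so the kernel of order $k$ is $O(n^{2-k})$. The kernel of order one vanishes by translation invariance.

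For $k=2$, non-injective maps contribute $O(1/n)$. An injective map contributes only if both chosen indices together cover all the leaves, so only paths contribute. With $B(x)=p-A(x)$, the two paths give

$$
2p^{-2}(p\,B*B+B*B*B)+O(1/n)=h+O(1/n).
$$

Dividing by $n$ proves (7.2).

### 7.2. Two estimates for characteristic functions

**Lemma 5.** *For every $M$ there are $c_M,C_M>0$ such that, for all $N$, all $|\theta|\le c_M$ and all measurable real functions $\ell_j$,*

$$
\Big|\mathbb E\exp\Big(i\theta\sum_{j<k\le N}h(X_j-X_k)+i\sum_{j\le N}\ell_j(X_j)\Big)\Big|\le C_M(1+|\theta|N)^{-M}.
$$

**Lemma 6.** *Let $P$ be a product of boundedly many forms. For every $M$, the following hold for $|t|\le cn$, with constants depending on $M$.*

(a) $|\mathbb E[Pe^{itU}]|\le C(1+|t|)^{-M}$.

(b) *If the total degree of $P$ is odd, then $|\mathbb E[Pe^{itU}]|\le Cn^{-1/2}(1+|t|)^{-M}$.*

(c) *For $0\le j\le3$, $|\mathbb E[U^je^{itU}]-\mathbb E[Q_\infty^je^{itQ_\infty}]|\le Cn^{-1}(1+|t|)^{-M}$.*

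### 7.3. Proof of Theorem 1

**Step 1: low frequencies.** Expand $f(x)=x^je^{itx}$ about $U$ to second order, where $j\le3$. By (7.1) and (7.2),

$$
\mathbb Ef(F)=\mathbb Ef(U)+\mathbb E[f'(U)V]+\tfrac12\mathbb E[f''(U)V^2]+O\big(n^{-3/2}(1+|t|)^3\big).
$$

Apply Lemma 6(b) to the term $n^{-1/2}\mathbb E[f'(U)U_3]$. Every other term involving $V$ has a coefficient $O(1/n)$ and is covered by Lemma 6(a). With Lemma 6(c), we obtain

$$
|\chi_n^{(j)}(t)-\chi^{(j)}(t)|\le\frac C{n(1+|t|)^2}+\frac{C(1+|t|)^3}{n^{3/2}},\qquad j\le3,\ |t|\le cn.\tag{7.3}
$$

Using $j=1$ near zero, we conclude that $\int_0^{n^{1/10}}|\chi_n-\chi|\,t^{-1}dt\le C/n$.

**Step 2: high frequencies.** Let $n^{1/10}\le|t|\le cn$ and $N=\lfloor n^{21/20}/|t|\rfloor$. Choose $4L+1$ disjoint blocks of $N$ indices. Write $V=V'+V''$, where $V''$ collects the terms with at least two indices in the union of the blocks. By (7.1),

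$$
\|tV''\|_s\le C_s|t|n^{-1/2}N/n\le C_sn^{-9/20}.
$$

Replacing $e^{itV''}$ by its Taylor polynomial of degree four therefore costs $O(n^{-9/4})$.

Split $V''$ according to the blocks containing its indices. The Taylor polynomial becomes a sum of boundedly many products. Each has bounded $L^1$ norm and involves at most $4L$ blocks.

For each product, condition on all points outside an unused block. Within this block, $t(U+V')$ is a phase as in Lemma 5, with $\theta=t/n$ and $|\theta|N\asymp n^{1/20}$. Taking $M=40$ gives $|\chi_n(t)|\le Cn^{-2}$.

**Step 3: smoothing.** Infinitely many $\lambda_\xi$ are positive, because $\sin2\pi rk$ cannot vanish at two consecutive integers $k$. Since

$$
|\chi(t)|=\prod_{\xi\ne0}(1+t^2\lambda_\xi^2)^{-1/4},
$$

$\chi$ decays faster than any power, and $Q_\infty$ has a bounded density. Esseen's smoothing inequality gives

$$
d_{\rm K}(F,Q_\infty)\le C\int_0^{cn}\frac{|\chi_n(t)-\chi(t)|}t\,dt+\frac Cn\le\frac Cn .
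$$

**Step 4: the variance.** By Lemma 3 and (7.2), $\operatorname{Var}H=\sigma^2n^2+v(r)n+O(1)$ for some $v(r)$.

Consider the covariance of two forest terms having $e$ edges and $g$ components in total. Its $u$th term in Lemma 3(b) has order $n^{4-e-g+u}$. It affects $v(r)$ only if $u\ge e+g-3$, and then $\theta_u=O(q^{e-2})$. Thus all pairs with $e\ge5$ contribute $O(q^3)$.

The remaining pairs sum to $p^2n^2\rho^{-4}\operatorname{Var}K$. Lemma 4 gives $v(r)=2q^2+O(q^3)$.

**Step 5: the lower bound.** Suppose that $v(r)\ne0$. By Step 4 and (7.3) with $j=3$, for $|t|\le1$,

$$
\chi_n(t)-\chi(t)=-\frac{v(r)t^2}{2n}+O\Big(\frac{|t|^3}n+\frac{t^2}{n^2}\Big).
$$

On a small fixed interval $[t_0,2t_0]$, the real part therefore has constant sign and modulus at least $c/n$. Take a smooth, nonzero $w\ge0$ supported there, and put $f(x)=\int w(t)\cos(tx)\,dt$. Then

$$
c/n\le|\mathbb Ef(F)-\mathbb Ef(Q_\infty)|\le\|f'\|_1\,d_{\rm K}(F,Q_\infty).\qquad∎
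$$

## Supplement

### S1. Proof of Proposition 1

Let $X,X',X''$ be independent samples. Let $\Delta_jF$ be $F(X)$ minus its value when $X_j$ is replaced by $X_j'$. Let $\Delta_j^*F$ be the same difference computed at $(X_1,\dots,X_j,X''_{j+1},\dots,X''_n)$.

The variables $\mathbb E[\Delta_j^*G\mid X]$ are the martingale differences of $G$. Swapping $X_j$ and $X_j'$ changes the sign of both differences. Hence

$$
\operatorname{Cov}(F,G)=\mathbb ET(F,G),\qquad T(F,G)=\frac12\sum_j\Delta_jF\,\Delta_j^*G .\tag{S.1}
$$

Put $T'(F)=\frac12\sum_j\Delta_jF\,|\Delta_j^*F|$, which has mean zero.

Resample the triple $(X_1,X_1',X_1'')$. The first summand of $T$ changes by at most boundedly many terms $|D_1F\,D_1G|$, evaluated at recombinations. For $j\ne1$, the $j$th summand changes by at most boundedly many terms $J_j$. The same holds for any other triple, and for $T'$. The Efron–Stein inequality gives

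$$
\operatorname{sd}T(F,G)\le C\beta(F,G),\qquad \operatorname{sd}T'(F)\le C\beta(F,F).\tag{S.2}
$$

Write $W=\widetilde F$, $T=T(W,W)$ and $T'=T'(W)$. Then $\mathbb ET=1$.

**(a)** Let $g$ be the bounded solution of $g'(w)-wg(w)=\mathbf 1\{w\le z\}-\mathbb P(\mathcal N\le z)$. By [6, Lemma 2.3], $|g'|\le1$, and $wg(w)$ is increasing and bounded by $1$ in absolute value.

The function $\psi(w)=wg(w)+\mathbf 1\{w>z\}$ is increasing, and $|g'(u)-g'(w)|\le|\psi(u)-\psi(w)|$. It follows that

$$
|\Delta_jg(W)-g'(W)\Delta_jW|\le\Delta_jW\,\Delta_j\psi(W).
$$

By (S.1) and the swap symmetry,

$$
|\mathbb E[Wg(W)]-\mathbb E[g'(W)T]|\le2\,\mathbb E[\psi(W)T']\le4\operatorname{sd}T'.
$$

Thus $d_{\rm K}(W,\mathcal N)\le\operatorname{sd}T+4\operatorname{sd}T'\le Cb$.

**(b)** For $g\in C^3$, use the trapezoidal rule for $\Delta_jg(W)$ and the swap symmetry. Since $n\,\mathbb E(\Delta_1W)^4\le Cb^2$,

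$$
\mathbb E[Wg(W)-g'(W)]=\mathbb E[g'(W)(T-1)]+O(\|g'''\|_\infty b^2).\tag{S.3}
$$

The choice $g(w)=w^2$ gives $\mathbb EW^3=2\,\mathbb E[W(T-1)]$. The choice $g(w)=w^3$ gives $\mathbb EW^4\le C+C(\mathbb EW^4)^{1/2}$, so $\mathbb EW^4\le C$.

Now take $g(w)=w^2\vartheta(w/L)$, where $\vartheta$ is smooth, compactly supported and equal to $1$ on $[-1,1]$. Then $\|g'''\|_\infty\le C$ and $|g'(w)-2w|\le Cw^2/L$. The right side of (S.3) is therefore $\mathbb EW^3+O(b/L+b^2)$.

The function $wg-g'$ has Gaussian mean zero and total variation $O(L^3)$. So the left side is $O(L^3d_{\rm K}(W,\mathcal N))$.

**(c)** Centre the $F_i$ and apply (S.1) to $F_2F_3$ and $F_1$. The symmetric product rule for $\Delta_j$ and the swap symmetry give

$$
\mathbb E[F_1F_2F_3]=\mathbb E[F_2T(F_3,F_1)]+\mathbb E[F_3T(F_2,F_1)].
$$

Now use (S.2). ∎

### S2. Proof of Lemma 1

Call a point *near* if it is within $3r$ of $x$. Conditional norms below are taken given boundedly many points. We use two rules.

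**(R1)** A sum over $k$-tuples of near points, whose terms have conditional $L^4$ norms at most $b$, has $L^4$ norm $O(b\mu^k)$. To see this, expand the fourth power and condition on the at most $4k$ points involved.

**(R2)** Suppose that resampling a point changes $G$ only if its old or new position is near. Suppose also that the change has conditional $L^4$ norm at most $b$. Then $\|G-\mathbb EG\|_4\le Cb\sqrt\mu$.

For (R2), let $G^l$ be the value after resampling point $l$. Theorem 2 of [4] gives $\|G-\mathbb EG\|_4^4\le C\,\mathbb E\big(\sum_l(G-G^l)^2\big)^2$. The right side is at most $C(n^2p^2+np)b^4$.

**Second differences.** The quantity $D_{xy}H$ has three kinds of terms.

1. An edge $uv$ of $\eta$ gives a second difference of $\varphi$ in the directions $(A_{ux},A_{vx})$ and $(A_{uy},A_{vy})$.
2. An edge from $x$ or $y$ to a point of $\eta$ gives a first difference of $\varphi$.
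3. The edge $xy$, if present, gives a value of $\varphi$.

All these terms vanish if $d(x,y)\ge3r$. Every nonzero term involves only edges with near endpoints.

Each argument $k$ of $\varphi$ is at least $1$ and, conditionally, differs by $O(1)$ from a binomial variable with mean $\mu+O(1)$. Thus $\|k-\mu\|_s\le C_s\sqrt\mu$ and $\|1/k\|_s\le C_s/\mu$. Since $\varphi(k,l)=k/l+l/k-2$, Hölder's inequality gives, in every conditional $L^s$ norm,

$$
\varphi=O(\mu^{-1}),\qquad\nabla\varphi=O(\mu^{-3/2}),\qquad
\nabla^2\varphi=\frac2{\mu^2}\begin{pmatrix}1&-1\\-1&1\end{pmatrix}+O(\mu^{-5/2}).
$$

By (R1), $D_{xy}H=2\mu^{-2}\Sigma+O_{L^4}(\mu^{-1/2})$, where

$$
\Sigma=\sum_{\{u,v\}\subset\eta}A_{uv}(A_{ux}-A_{vx})(A_{uy}-A_{vy}).
$$

A pair of uniform points contributes $p^2h(x-y)$ in mean. Hence $\mathbb E\Sigma=\frac12\mu^2h(x-y)+O(\mu)$. Rule (R2) with $b=C\mu$ gives $\|\Sigma-\mathbb E\Sigma\|_4\le C\mu^{3/2}$. Since $D_{xy}S=h(x-y)$, the required bounds on second differences follow.

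**First differences.** Rule (R2) now bounds the fluctuations of $D_xR$ by $C$, and those of $D_xS$ by $C\sqrt\mu$.

Suppose first that $\eta$ consists of $N$ uniform points. Then $\mathbb ED_xS=0$. Translation invariance and (2.1) give

$$
\mathbb ED_xH=\kappa(r)\big[\mathbb P(\mathrm{Bin}(N,p)\ge2)+Np\,\mathbb P(\mathrm{Bin}(N-1,p)=1)\big]=O(1).
$$

Each added deterministic point changes these means by $O(1)$, by the bounds on second differences. ∎

### S3. Proof of Lemma 2

**The bound on $\beta$.** Let $N_x$ count the points of $\eta$ within $3r$ of $x$. Since $\varphi(k,l)\le k+l$, both $|D_xH|$ and $|D_{xy}H|$ are at most $C(1+N_x)^3$.

Components with at most two vertices contribute nothing to $H$. So $D_xH=0$ unless $N_x\ge2$. Likewise $D_{xy}H=0$ unless $N_x\ge1$ and $d(x,y)<3r$.

The count $N_x$ has bounded conditional moments. Conditioning on the points required by these constraints bounds the three expectations in (4.1) by $C\mu^2$, $Cp\mu$ and $Cp^2$. Hence $\beta(H,H)^2\le Cn\mu^2$.

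**The cumulants.** Möbius inversion gives

$$
H=\sum_{I\subseteq[n]}f(X_I),\qquad f(X_I)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}H(X_{I'}).
$$

We have $|f(X_I)|\le C^{|I|}$. The function $f$ vanishes on sets of at most two points, and on three points it is the indicator of an induced two-edge path. It also vanishes on sets of diameter at least $3r$, because $D_{xy}H=0$ for such distant points.

Expand the $j$th cumulant of $H$ over families $I_1,\dots,I_j$. Only families connected through intersections contribute. There are at most $7^v$ families with a given union of size $v$.

Consider a connected subfamily whose union has size $u$. The product of its $f$'s is supported on configurations of diameter at most $9r$. For large $n$, the radius $r$ is small. Fixing one point and rescaling by $2r$ then shows that the mean of this product is $c'p^{u-1}$, with $c'$ independent of $r$ and $|c'|\le C^u$.

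Every term of the moment–cumulant formula is a product of such means. By connectedness, its total exponent of $p$ is at least $v-1$. Therefore

$$
\mathbb E(H-\mathbb EH)^j=\sum_{v\ge3}\frac{(n)_v}{v!}\,p^{v-1}\big(c_{j,v}+O(C^vp)\big),\qquad|c_{j,v}|\le C^v,
$$

where $c_{j,v}$ depends only on $j,v,m$. Since $(n)_v=n^v(1+O(v^2/n))$, the claim holds with

$$
\gamma_j(\mu)=\sum_{v\ge3}\frac{c_{j,v}\,\mu^{v-1}}{v!}.
$$

Three points induce a two-edge path with probability $3\kappa_mp^2$, so $c_{j,3}=3\kappa_m$. ∎

### S4. Proof of Lemma 3

**(a)** Put $z_i=y_i/\rho$. Then $|z_i|\le C$ and $\|z_i\|_s\le C_sn^{-1/2}$. On an edge,

$$
\varphi(d_i,d_j)=\frac{(z_i-z_j)^2}{(1-z_i)(1-z_j)},\qquad 0<\frac1{1-z_i}\le n .
$$

Truncating both geometric series after the power $27$ changes this by at most $Cn^2(|z_i|+|z_j|)^{28}$. Summing over the edges gives

$$
H=\frac12\sum_{k,l=0}^{27}\rho^{-2-k-l}\sum_{i,j}(p-B_{ij})(y_i-y_j)^2y_i^ky_j^l+O_{L^s}(n^{-10}).
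$$

The term with the factor $p$ and $k=l=0$ is $pn\rho^{-2}K$. The other terms with the factor $p$ give one star, with an extra factor $n$, or two disjoint stars. The terms with $B_{ij}$ give two stars whose centres are joined, one of which may be trivial. The stated properties follow by counting vertices. The only path is $\rho^{-2}\sum B_{ij}y_iy_j$.

**(b)** For a loopless multigraph $G$ on distinct indices, write $\mathfrak m(G)=\mathbb E\prod_{ij\in E(G)}B_{ij}$. This vanishes if $G$ has a vertex of degree one. Let $\operatorname{rk}G$ be the number of edges in a spanning forest. Integrating out leaves of that forest gives $|\mathfrak m(G)|\le(2q)^{\operatorname{rk}G}$.

Expand the cumulant and group the maps by their pattern of coincidences. A pattern with $u$ distinct indices occurs $(n)_u$ times and defines a multigraph $G$. It contributes only if the $k$ monomials are linked through common indices. In that case $G$ has at most $g'$ components.

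Each term of the moment–cumulant formula is a product $\prod_l\mathfrak m(G_l)$, where the $G_l$ partition the edges of $G$. If it is nonzero, no $G_l$ has a vertex of degree one, so $u\le e$. Also

$$
\sum_l\operatorname{rk}G_l\ge\operatorname{rk}G\ge\max(1,u-g').
$$

This bounds $\theta_u$. Summing over $u$ gives the last assertion. ∎

### S5. Proof of Lemma 4

**Step 1: diagrams.** Write $\bar A_{ij}=1-A_{ij}=B_{ij}+q$. Let $G$ be a connected multigraph on $u$ vertices. If $G$ has a bridge, translating one side of it shows that $\mathfrak m(G)=0$. Otherwise,

$$
\mathfrak m(G)=\mathbb E\prod_{ij\in E(G)}\bar A_{ij}+O(q^u).\tag{S.4}
$$

Indeed, deleting $l\ge1$ edges leaves at most $l$ components. The corresponding term in the expansion of $\prod(\bar A_{ij}-q)$ has mean $O(q^lq^{u-l})$.

A non-edge requires some coordinate difference to lie in $[r,1-r]$. This interval has length $\epsilon=1-2r\asymp q$.

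For $r>\frac13$, the three sides of a triangle cannot all use the same coordinate. Every other assignment of coordinates has probability $\epsilon^3$. Hence $\tau:=\mathfrak m(C_3)=O(q^3)$.

For an even cycle, fix one point and place the first coordinates of the others alternately within $\epsilon/4$ of its antipode and of the point itself. This shows that $\mathbb E\prod_{C_{2k}}\bar A_{ij}\asymp q^{2k-1}$.

**Step 2: the variance.** Since $B_{ij}^2=(1-2q)B_{ij}+pq$ for $i\ne j$,

$$
K_0-\mathbb EK_0=(1-2q)Y+P,\qquad P=\sum_{i,j,k\text{ distinct}}B_{ij}B_{ik}.
$$

Counting the diagrams without leaves gives

$$
\mathbb EY^2=2(n)_2pq,\qquad\mathbb E[PY]=2(n)_3\tau,\qquad
\mathbb EP^2=(n)_3\big(2p^2q^2+4(1-2q)\tau\big)+2(n)_4\mathfrak m(C_4).
$$

Thus $\operatorname{Var}K_0\asymp n\nu a^2$.

By Lemma 3(b), a joint cumulant of copies of $K_0$ and $Y$ involving $e$ edges in total is $O(n\nu a^{e-2})$. Consequently

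$$
\operatorname{Var}(Y^2)=O(n^2\nu^2+n\nu a^2),\qquad\operatorname{Cov}(K_0,Y^2)=O(n\nu a^2).
$$

Both assertions about $\operatorname{Var}K$ follow from these estimates.

**Step 3: the third moment.** Put $\mathfrak e=(q+1/n)\,n\nu a^4$, and expand $\mathbb E((1-2q)Y+P)^3$. All coefficients are positive. Disconnected diagrams vanish, because every monomial is centred. Nonzero diagrams have at most six vertices.

The errors in (S.4) therefore total $O(\mathfrak e)$, and all its main terms are nonnegative. We retain three classes, with the following contributions up to $O(\mathfrak e)$.

- A triple edge contributes $8\binom n2q=4n\nu$.
- Diagrams supported on a two-edge path contribute $8\cdot13\cdot n^3q^2/2=52n\nu^2$. For each path, one ordered triple uses three path monomials, six use two, and six use one.
- Hexagons contribute at least $cn\nu^5$.

Next expand the third cumulant of $K_0-Y^2/n$ into joint cumulants of $K_0$ and $Y$, using $\mathbb EY=0$. A product of $j$ such cumulants, with six edges in total, is

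$$
O\big((n\nu)^ja^{6-2j}\big)=O(n^j\nu a^4).
$$

A term containing $l\ge1$ copies of $Y^2$ has the prefactor $n^{-l}$, so it is $O(\mathfrak e)$ when $j\le l$. The only term with $j>l$ is

$$
-\frac6n\operatorname{Cov}(K_0,Y)^2=-24n\nu^2+O(\mathfrak e).
$$

Hence

$$
\mathbb E(K-\mathbb EK)^3\ge4n\nu+28n\nu^2+cn\nu^5-C\mathfrak e\ge c'n\nu a^4
$$

for small $q_0$ and large $n$.

**Step 4: the bound on $\beta$.** Define $K=K_0-Y^2/n$ on configurations of any size, keeping the parameter $n$ fixed. Let $y(x)=\sum_{i\in\eta}B_{xi}$. Direct calculation gives

$$
D_xK=y(x)^2+\sum_i(2y_iB_{xi}+B_{xi}^2)-\frac4n\,y(x)\big(Y+y(x)\big),
$$

$$
\begin{aligned}
D_{xz}K={}&2B_{xz}\big(y(x)+y(z)+B_{xz}\big)+2\sum_iB_{xi}B_{iz}\\
&-\frac8n\,y(x)y(z)-\frac4nB_{xz}\big(Y+2y(x)+2y(z)+B_{xz}\big).
\end{aligned}
$$

Given boundedly many points, $y_i/\sqrt a$ and $Y/(n\sqrt a)$ have bounded moments of every order. Put $w_{ij}=\bar A_{ij}+a/n$. Then

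$$
|D_jK|\le\sqrt a\sum_i|B_{ji}|\zeta_i,\qquad|D_{1j}K|\le a\,w_{1j}\zeta+C\sum_iw_{1i}w_{ij},
$$

where $\zeta$ and the $\zeta_i$ have bounded conditional moments.

Insert these bounds into the term of (4.1) with prefactor $n^k$, and expand. Each product defines a connected multigraph on the $k$ fixed indices and the summation indices, say on $u$ indices in all. Condition on all copies of their points to remove the $\zeta$'s.

Choose a spanning tree containing a $|B|$-edge. Integrating out its leaves bounds the expectation by $Cq(a/n)^{u-2}$, whichever copies are used. After multiplication by $n^k$ and summation over indices, the contribution is at most $Cn\nu a^{u-2}$ times the explicit powers of $a$.

A first difference adds at most one index and a factor $\sqrt a$. A second difference adds either one index or a factor $a$. For $k=1,2,3$ the totals are therefore $O(n\nu a^5)$, $O(n\nu a^5)$ and $O(n\nu a^6)$. ∎

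### S6. Proof of Lemma 5

We may assume that $M$ is an integer and $\tau:=|\theta|N\ge1$. Let $\alpha=\lfloor1/(8|\theta|)\rfloor\le N/8$. With independent copies $X_j'$, put

$$
\psi(y)=\sum_{j\le\alpha}\big(h(X_j-y)-h(X_j'-y)\big).
$$

Then $\int\psi=0$ and $|\theta\psi|\le\frac12$.

Let $E_0$ be the expectation in the lemma. Apply the Cauchy–Schwarz inequality in the last $N-\alpha$ points, and then $\cos x\le1-x^2/3$ for $|x|\le1$. This gives

$$
|E_0|^2\le\mathbb E\Big|\int e^{i\theta\psi}\Big|^{N-\alpha}\le\mathbb E\exp\big(-c\theta^2N\|\psi\|_2^2\big).
$$

Choose $d=4M$ distinct positive integers $k_l$ with $\lambda_{(k_l,0,\dots,0)}>0$. The same integers work for nearby radii. Let $\Psi(x)=(\cos2\pi k_lx_1)_{l\le d}$. Bessel's inequality gives

$$
\|\psi\|_2^2\ge c\,\Big|\sum_{j\le\alpha}\big(\Psi(X_j)-\Psi(X_j')\big)\Big|^2 .
$$

The characteristic function $\phi$ of $\Psi(X_1)$ satisfies

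$$
|\phi(u)|\le(1+|u|^2)^{-\gamma}\tag{S.5}
$$

for some $\gamma>0$. Near zero, this follows from nondegeneracy of the covariance. On compact sets avoiding zero, $|\phi|<1$.

For large $u$, we use van der Corput's estimate for curves of finite type [16, Chapter VIII]. It gives $|\phi(u)|\le C|u|^{-1/(2d)}$ provided that, for every $u\ne0$, the derivatives of $\langle u,\Psi\rangle$ of orders $1,\dots,2d$ never vanish together. The Vandermonde determinant of the frequencies $\pm k_l$ verifies this condition. This proves (S.5).

Fix $\alpha_0$ with $4\gamma\alpha_0>d$, and choose $c_M$ so that $\alpha\ge\alpha_0$. Let $Z$ be standard Gaussian in $\mathbb R^d$. By (S.5) and Bernoulli's inequality,

$$
|E_0|^2\le\mathbb E\big|\phi\big(\sqrt{c\theta^2N}\,Z\big)\big|^{2\alpha}
\le\mathbb E\big(1+c\tau|Z|^2/\alpha_0\big)^{-2\gamma\alpha_0}\le C\tau^{-d/2}.\qquad∎
$$

### S7. Proof of Lemma 6

Let $\omega_1,\dots,\omega_n$ be independent isonormal Gaussian processes on the mean-zero subspace of $L^2(\mathbb T^m)$. A *hybrid* $Z$ has each $Z_j$ equal to $X_j$ or $\omega_j$.

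Evaluate a canonical kernel at a hybrid by inserting the points, then applying the Gaussian processes to the remaining variables. The result is linear and centred in each $Z_j$, where a point acts by evaluation. The two types have the same covariances. By Gaussian moment equivalence, (7.1) remains valid.

We prove (a) and (b) for all hybrids, allowing boundedly many indices to be omitted from $U$.

**(a)** Lemma 5 also holds for a block of Gaussian entries. Divide the block into halves of sizes $N_1,N_2$ and apply Cauchy–Schwarz as in S6. The squared modulus is at most

$$
\prod_{\xi\ne0}(1+2\theta^2\lambda_\xi^2N_1N_2)^{-1/2}\le C_M(1+|\theta|N)^{-2M}.
$$

Let $D$ be the total degree of $P$. Choose $D+1$ disjoint blocks of at least $cn$ entries, all of one type. Split each form according to the blocks containing its indices.

Each resulting product has bounded $L^1$ norm and misses a block. Condition outside that block and apply Lemma 5, or its Gaussian version, with $\theta=t/n$. This proves (a).

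**(b)** Fix an index $j$. Write each form, including $U$, as $G=G^\circ+n^{-1/2}G'$, where $G^\circ$ omits $j$ and $G'$ is linear in $Z_j$. By (7.1), $G'$ has bounded moments. Let $\Lambda(s)$ be $Pe^{itU}$ with every $G$ replaced by $G^\circ+sn^{-1/2}G'$.

The block argument applies to the derivatives of $\Lambda$. We choose the blocks to avoid $j$, and $U'$ adds only one-index terms to the phase. Thus, for $k\le4$ and $0\le s\le1$,

$$
|\mathbb E\Lambda^{(k)}(s)|\le Cn^{-k/2}(1+|t|)^{-M}.\tag{S.6}
$$

The derivatives at zero of orders $0,1,2$ have the same expectation for $Z_j=X_j$ and $Z_j=\omega_j$. One replacement therefore costs $O(n^{-3/2}(1+|t|)^{-M})$.

After at most $n$ replacements, all entries are Gaussian. If $D$ is odd, the expectation then vanishes under $\omega\mapsto-\omega$. This proves (b).

**(c)** Take $P$ to be a power of $U$, and expand one order further. If $Z_j$ is Gaussian, then $\mathbb E\Lambda'''(0)=0$.

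If $Z_j=X_j$, condition on its value. Each $G'$ is then a sum of forms of degree one less than $G$. Hence $\Lambda'''(0)$ is $n^{-3/2}$ times a finite sum of terms $t^lP'e^{itU^\circ}$, with $l\le3$ and $P'$ of odd total degree. Part (b) bounds its expectation by $Cn^{-2}(1+|t|)^{-M}$.

The fourth-order remainder has the same bound, by (S.6). Replacing all $n$ entries thus costs $O(n^{-1}(1+|t|)^{-M})$.

Finally, diagonalise $h$ and separate the Gaussian sample mean from its orthogonal complement. This gives

$$
U(\omega)\overset d=\Big(1-\frac1n\Big)Q_\infty-\frac1n\sum_{l=1}^{n-1}Q_l,
$$

where the $Q_l$ are independent copies of $Q_\infty$.

The last term is centred, and its second and third absolute moments are $O(1/n)$. Its characteristic function therefore differs from $1$ by $O((1+|t|)^2/n)$, as do the first three derivatives of that difference.

All derivatives of $\chi$ decay faster than any power, because those of $\log\chi$ are bounded. Differentiating the product of the two characteristic functions proves (c). ∎
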